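# Sharp Fundamental Gaps for the Dirichlet $p$-Laplacian on Symmetric Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp fundamental gap inequality
$$
\lambda_{2,p}-\lambda_{1,p}\ \ge\ (p-1)(2^p-1)\Big(\frac{\pi_p}{D}\Big)^p
$$
on an interval of exponents $2\le p\le p_*$ that does not depend on the dimension. It holds for all convex domains of diameter $D$ and all convex potentials whose common reflection symmetries fix only one point. In this class we also determine the high-dimensional limit for every $p>2$: as $N\to\infty$, the least gap at unit diameter is asymptotic to
$$
3\pi^2\Big(\frac{2N}{\sqrt{p(p-2)}}\Big)^{p-2},
$$
and round cylinders of length $\sqrt{2/p}$ are asymptotically optimal. For arbitrary convex domains and convex potentials, we prove that this formula is correct within a factor $3$.

## 1. Introduction and Main Results

The first two Dirichlet eigenvalues of $-\Delta+V$, for a convex potential on a convex domain of diameter $D$, differ by at least $3\pi^2/D^2$. The first sharp results assumed symmetry. Ashbaugh and Benguria [AB] treated even single-well potentials on an interval, and Davis [Da] and Bañuelos and Méndez-Hernández [BM] treated doubly symmetric planar domains. Lavine [La] settled dimension one, and Andrews and Clutterbuck [AC] proved the general theorem. A quantitative version is due to Amato, Bucur and Fragalà [ABF].

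This paper concerns the nonlinear problem
$$
-\Delta_pu+V|u|^{p-2}u=\lambda|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
$$
A *convex pair* $(\Omega,V)$ consists of a bounded convex domain $\Omega\subset\mathbb R^N$ and a convex $V\in C(\overline\Omega)$. Let $\lambda_{k,p}$ be the Krasnosel'skiĭ minimax values of
$$
\mathcal E(w)=\int_\Omega\big(|\nabla w|^p+V|w|^p\big)\,dx
$$
on the $L^p$-unit sphere of $W^{1,p}_0(\Omega)$. We write
$$
\Gamma_p(\Omega,V)=\lambda_{2,p}-\lambda_{1,p},\qquad D=\operatorname{diam}\Omega,\qquad
\pi_p=\frac{2\pi}{p\sin(\pi/p)},\qquad G_p=(p-1)(2^p-1)\pi_p^p .
$$
The nonlinear analogue of the Andrews–Clutterbuck theorem is
$$
\Gamma_p(\Omega,V)\ge G_pD^{-p}. \tag{1.1}
$$

Chen and Hauer [CH] proved (1.1) for $N=1$, with equality exactly for constant potentials. They also showed that no positive diameter bound exists when $N\ge2$ and $p<2$. For $N\ge2$ and $p>2$, their bound for general convex potentials has a constant smaller than $G_p/3$; see also [YZ1, YZ2]. Chen [Ch] showed that the natural nonlinear version of the two-point estimate in [AC] is false.

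For $V=0$, Chen and Hauer studied the infimum $\mathcal G_{p,N}$ of $D^p\Gamma_p(\Omega,0)$ over convex domains. They proved that $\mathcal G_{p,N}\to3\pi^2$ as $p\downarrow2$ with $N$ fixed, and that $\mathcal G_{p,N}\asymp_pN^{p-2}$. The second fact gives (1.1) for $V=0$ and $N\ge N_p$. The first has no rate, so it does not decide (1.1) near $p=2$.

### 1.1. The sharp inequality beyond $p=2$

A *mirror* of a convex pair is a hyperplane whose reflection preserves both $\Omega$ and $V$. We call the pair *symmetric* if the normals of its mirrors span $\mathbb R^N$. With $V=0$, examples include all unconditional convex domains, all regular polytopes, and products of these.

**Theorem 1.1.** *There is an absolute constant $p_*>2$ such that (1.1) holds for every $p\in[2,p_*]$, every $N\ge1$ and every symmetric convex pair. Equality holds if and only if $N=1$ and $V$ is constant.*

The endpoint $2$ cannot be lowered, because the collapsing domains of [CH, Theorem 1.2] are symmetric.

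Theorem 1.1 follows from a two-sided estimate. Let $\mathcal G^{\rm all}_{p,N}$ and $\mathcal G^{\rm sym}_{p,N}$ be the infima of $D^p\Gamma_p(\Omega,V)$ over all convex pairs and over symmetric convex pairs in $\mathbb R^N$, respectively.

**Theorem 1.2.** *There are absolute constants $c,C>0$ such that, for $2<p\le9/4$ and $N\ge2$,*
$$
3\pi^2\Big(\frac{cN}{\sqrt{p-2}}\Big)^{p-2}\le\ \mathcal G^{\rm sym}_{p,N}\ \le3\pi^2\Big(\frac{CN}{\sqrt{p-2}}\Big)^{p-2}.
$$
*In particular, for fixed $N\ge2$ and $p\downarrow2$,*
$$
\mathcal G^{\rm sym}_{p,N}=3\pi^2+\frac{3\pi^2}{2}(p-2)\log\frac1{p-2}+O(p-2).
$$

Thus the higher-dimensional constant leaves $3\pi^2$ with infinite slope, whereas $G_p$ is smooth in $p$.

### 1.2. The optimal gap in high dimension

The next result covers every $p>2$.

**Theorem 1.3.** *Let $p>2$ and $K_p=\big(2/\sqrt{p(p-2)}\big)^{p-2}$.*

(i) *We have*
$$
\lim_{N\to\infty}N^{2-p}\,\mathcal G^{\rm sym}_{p,N}=3\pi^2K_p .
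$$
*The limit is achieved, with $V=0$, along the round cylinders of diameter $1$ and length $\sqrt{2/p}$.*

(ii) *Without any symmetry assumption,*
$$
\pi^2K_p\le\liminf_{N\to\infty}N^{2-p}\,\mathcal G^{\rm all}_{p,N}\le\limsup_{N\to\infty}N^{2-p}\,\mathcal G_{p,N}\le3\pi^2K_p .
$$

We also obtain (1.1) on any bounded range of exponents once the dimension is large.

**Corollary 1.4.** *For each $P>2$ there are $c_P>0$ and $N_P$ with the following property. If $2\le p\le P$, then (1.1) holds for all convex pairs when $(c_PN)^{p-2}\ge3$, and for all symmetric convex pairs when $N\ge N_P$.*

We do not prove (1.1) for all $p>2$ and all convex pairs, and we do not compute $p_*$. We expect that symmetry is unnecessary in Theorems 1.1 and 1.3(i), but our proofs use it.

### 1.3. Structure of the proofs

Let $u$ be the ground state, and let $\gamma$ be the linear spectral gap of the log-concave measure $\mu=u^p\,dx$. We compare $\Gamma_p$ with $\gamma$ in both directions.

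The lower bound for $\Gamma_p$ needs control of the set where $|\nabla\log u|$ is small. For $V=0$, such inverse-weight estimates, and their combination with the Bochner inequality, come from [CH]. A potential creates a new difficulty near the set $\{V=\lambda_{1,p}\}$, which we resolve in Section 2.

The constant $3\pi^2$ comes from the opposite direction. We turn an odd linear eigenfunction of $\mu$ into a nonlinear test function and apply Steiner symmetrization. This bounds $\gamma$ from below without a two-point estimate (Section 3). Section 4 gives the matching upper bounds.

Section 5 treats high dimension. There the diameter must be shared between a length $L$, which controls $\gamma$, and a cross-section of radius $\frac12\sqrt{1-L^2}$, which controls $|\nabla\log u|$. We prove this trade-off for all convex pairs, using the recent solution of the Kannan–Lovász–Simonovits conjecture [BKL]. A three-point maximum principle then shows that $|\nabla\log u|$ decorrelates from Lipschitz functions, which makes the symmetrization argument asymptotically exact.

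## 2. Ground-state Estimates with a Convex Potential

This section bounds $\Gamma_p$ from below in terms of $\gamma$. No symmetry is assumed, and $N\ge1$ is arbitrary.

### 2.1. Notation and known facts

From now on $p\ge2$ and $\varepsilon=p-2$. Unless stated otherwise, the constants $c,C>0$ depend only on an upper bound for $p$. We normalize $D\le1$ and $\min V=0$.

Let $\lambda=\lambda_{1,p}$, and let $u>0$ be the first eigenfunction with $\|u\|_p=1$. Set
$$
v=-\log u,\qquad \xi=\nabla v,\qquad d\mu=u^p\,dx,\qquad b=\|\nabla u\|_p,\qquad \omega=|\xi|/b .
$$
Thus $\int\omega^p\,d\mu=1$. The function $v$ is convex [CH, Theorem 1.6]. By standard regularity, it is $C^1$, tends to $+\infty$ at $\partial\Omega$, and is $C^2$ on $\{\xi\ne0\}$. It satisfies
$$
\Delta_pv=T:=\lambda-V+(p-1)|\xi|^p,\qquad
|\xi|^{\varepsilon}\Delta v\le T\le(p-1)|\xi|^{\varepsilon}\Delta v\ \text{ on }\{\xi\neq0\}. \tag{2.1}
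$$
The set $\{\xi=0\}$ is convex, and $V=\lambda$ in its interior. Hence $T\ge0$ everywhere.

We use the isoperimetric inequality in the form
$$
\int_{\mathbb R^n}|\nabla\rho|\ge\frac nR\int_{\mathbb R^n}\rho\qquad\text{if }\rho\ge0\text{ and }|\{\rho>0\}|\le|B_R^n|. \tag{2.2}
$$
We have
$$
b\ge2N/p,\qquad b^p\le\lambda\le(p+1)b^p. \tag{2.3}
$$
The first bound follows from (2.2) for $u^p$ and the isodiametric inequality. For the last, contract $u$ by a factor $t<1$ towards a minimum point of $V$. This gives $\lambda\le t^{-p}b^p+t\int V\,d\mu$, with equality at $t=1$. Hence $\int V\,d\mu\le pb^p$.

Let $\mathcal R(\eta,\xi)=|\eta|^p-|\xi|^p-p|\xi|^\varepsilon\xi\cdot(\eta-\xi)$. Then
$$
\max\Big\{c|\eta-\xi|^p,\ \frac p2|\xi|^\varepsilon|\eta-\xi|^2\Big\}\le\mathcal R(\eta,\xi)\le\frac{p(p-1)}2\big(|\xi|+|\eta-\xi|\big)^\varepsilon|\eta-\xi|^2 . \tag{2.4}
$$
Write $\mathcal D(w)=\mathcal E(w)-\lambda\|w\|_p^p$. Picone's identity, together with Fatou's lemma for the second formula, gives
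$$
\mathcal D(uz)=\int\mathcal R(z\xi-\nabla z,\,z\xi)\,d\mu,\qquad \mathcal D(w)\ge c\int|\nabla w+w\xi|^p\,dx, \tag{2.5}
$$
for Lipschitz $z$ and for $w\in W_0^{1,p}(\Omega)$. By [CH, Theorem 1.7(ii)],
$$
\Gamma_p\ge\frac2p\,b^\varepsilon\inf\Big\{\int\omega^\varepsilon|\nabla f|^2d\mu:\ f\text{ Lipschitz},\ \int f\,d\mu=0,\ \int f^2d\mu=1\Big\}. \tag{2.6}
$$

Let $\mathcal L=-\Delta+p\,\xi\cdot\nabla$ be the nonnegative operator of the form $\int|\nabla g|^2d\mu$ on $H^1(\mu)$. Since $\mu$ is log-concave and $D\le1$, the following facts hold with absolute constants. All norms in this list are taken with respect to $\mu$.

- **(L1)** The spectrum of $\mathcal L$ is discrete, and its first positive eigenvalue satisfies $\gamma\ge\pi^2$. More generally, a log-concave measure whose support has diameter $l$ has gap at least $\pi^2/l^2$ [PW, FNT].
- **(L2)** If $h\in D(\mathcal L)$, then $\nabla h\in H^1(\mu)$ and $\|D^2h\|_2\le\|\mathcal Lh\|_2$ [CH, Lemma 4.2].
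- **(L3)** The logarithmic Sobolev inequality holds [Wa]. Consequently $\int_Sg^2d\mu\le C\|g\|^2_{H^1}/\log(1/\mu(S))$.
- **(L4)** We have $\|e^{-\mathcal L}g\|_\infty\le C\|g\|_2$ and $\|\nabla e^{-t\mathcal L}g\|_\infty\le t^{-1/2}\|g\|_\infty$; see [Wa], and [AGS, Li] for nonsmooth densities. In particular, an eigenfunction for $\gamma$ with $\|g\|_2=1$ satisfies $\|g\|_\infty+\|\nabla g\|_\infty\le Ce^{2\gamma}$.

### 2.2. The set where the gradient is small

For smooth $F\ge0$, put $\|F\|_*=\int(F+|\nabla F|)\,d\mu$. We first show that the set where $V$ is close to $\lambda$ carries little mass.

**Lemma 2.1.** *For every $t>0$,* $\ \displaystyle\int_{\{|\lambda-V|\le t\}}F\,d\mu\le Ct\,b^{-p}\|F\|_*$.

*Proof.* We may assume $t<b^p/4$. Let $m=\lambda-b^p/2$ and $U=\{V\le m\}$. Since $\int V\,d\mu=\lambda-b^p$, Markov's inequality and (2.3) give $\mu(U)\ge1/(2p+2)$.

Choose a nonincreasing $C^1$ function $\zeta:\mathbb R\to[0,1]$ that is constant on $(-\infty,m]$ and satisfies $|\zeta'|\ge1/(4t)$ on $[\lambda-t,\lambda+t]$. For $0\le s<1$ define
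$$
\Phi_s(x)=\Big(\max_{|y-x|\le s}F(y)\Big)\,\zeta\Big(\frac{V(x)-sm}{1-s}\Big).
$$
By convexity of $V$, the set $\{\Phi_s>h\}$ contains $(1-s)\{\Phi_0>h\}+sU$. Log-concavity of $\mu$ therefore gives $\int\Phi_s\,d\mu\ge\mu(U)^s\int\Phi_0\,d\mu$. Differentiating at $s=0$, we obtain
$$
\int F\,|\zeta'(V)|\,(V-m)\,d\mu\le C\|F\|_* .
$$
The integrand is nonnegative, and it is at least $Fb^p/(16t)$ where $|\lambda-V|\le t$. ∎

**Lemma 2.2.** *Let $s>0$ and $x\in\Omega$ satisfy $|\xi(x)|\le s$ and $\lambda-V(x)\le s^p$. Then $B(x,c/s)\subset\Omega$, and on this ball $|\xi|\le2s$ and $|\lambda-V|\le Cs^p$. Moreover, $b^p\le Cs^{p+1}$.*

*Proof.* Consider a segment starting at $x$ such that $\lambda-V\le2s^p$ on its intersection with $\Omega$. While $0<|\xi|\le2s$, convexity and (2.1) give
$$
\big|\nabla|\xi|^{p-1}\big|\le(p-1)T\le Cs^p .
$$
So if the segment has length at most $c_0/s$, then $|\xi|\le2s$ along it. It follows that $v$ stays bounded, so the segment lies in $\Omega$. Since $T\ge0$, also $V-\lambda\le Cs^p$ along it.

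Let $q$ be a subgradient of $V$ at $x$. Applying the preceding observation in the direction of $q$ gives $|q|\le Cs^{p+1}$. Hence $\lambda-V\le2s^p$ on $\Omega\cap B(x,c/s)$, and the observation now applies in every direction.

Finally, $V(x)\le|q|$ because $\min V=0$ and $D\le1$. Thus $b^p\le\lambda\le s^p+Cs^{p+1}$. As $b\ge c$, this forces $s\ge c$, and the last assertion follows. ∎

**Proposition 2.3.** *For $0<\tau\le1$ and $g\in H^1(\mu)$,*
$$
\int_{\{\omega\le\tau\}}g^2\,d\mu\le C\tau^{p-1}\|g\|_{H^1(\mu)}^2 .
$$

*Proof.* By density, we may take $F=g^2$ smooth. Let $r=\tau b$ and $s_k=2^kr$. Split $\{|\xi|\le r\}$ into the set $S_0$ where $\lambda-V\le r^p$, and the sets $S_k$, $k\ge1$, where $s_{k-1}^p<\lambda-V\le s_k^p$.

On $S_0$ we have $|\lambda-V|\le Cr^p$, since $T\ge0$. By Lemma 2.1, its contribution is at most $C\tau^p\|F\|_*$.

Suppose $k\ge1$ and $S_k\ne\varnothing$. Then $s=s_k\le Cb$. Consider the field
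$$
Y=\frac{\xi}{\max\{1,|\xi|/(2r)\}} .
$$
It has the form $\nabla\chi(\nabla v)$ with both $\chi$ and $v$ convex. Mollification shows that $\operatorname{div}Y$ is a nonnegative measure. It equals $\Delta v$ on the open set $\{0<|\xi|<2r\}$, which contains almost all of $S_k$. By (2.1), $\Delta v\ge cs^pr^{-\varepsilon}$ almost everywhere on $S_k$.

Take a Lipschitz cutoff $\zeta$ equal to $1$ on $S_k$, with $|\nabla\zeta|\le Cs$, and compactly supported in the union of the balls from Lemma 2.2. Test $\operatorname{div}Y$ against $F\zeta u^p$. Lemmas 2.1 and 2.2 give
$$
cs^pr^{-\varepsilon}\int_{S_k}F\,d\mu
\le Cr\Big(\int|\nabla F|\,d\mu+s\int_{\{|\lambda-V|\le Cs^p\}}F\,d\mu\Big)
\le Cr\,s^{p+1}b^{-p}\|F\|_* .
$$
So $S_k$ contributes at most $Cr^{p-1}s_kb^{-p}\|F\|_*$. Sum over $s_k\le Cb$ and use $\|g^2\|_*\le2\|g\|_{H^1}^2$. ∎

**Corollary 2.4.** (i) *For $0\le\sigma\le\varepsilon+\frac12$,*
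$$
\int(\omega^{-\sigma}-1)_+\,g^2\,d\mu\le C\sigma\|g\|^2_{H^1(\mu)}. \tag{2.7}
$$
*Moreover,*
$$
\Gamma_p\ge\frac2p\,\frac{b^\varepsilon}{\gamma^{-1}+C\varepsilon}. \tag{2.8}
$$

(ii) *Fix $p>2$ and $\omega_0\in(0,1]$. Suppose that, along a sequence of convex pairs, $\mu(\omega\le\tau)\to0$ for every $\tau<\omega_0$. Then $\int(\omega^{-\varepsilon}-\omega_0^{-\varepsilon})_+\,g^2d\mu\to0$ uniformly for $\|g\|_{H^1(\mu)}\le1$, and*
$$
\Gamma_p\ge\frac2p\,\frac{(\omega_0b)^\varepsilon}{\gamma^{-1}+o(1)}. \tag{2.9}
$$

*Proof.* We have
$$
\int(\omega^{-\sigma}-\omega_0^{-\sigma})_+\,g^2d\mu=\sigma\int_0^{\omega_0}\tau^{-\sigma-1}\int_{\{\omega\le\tau\}}g^2\,d\mu\,d\tau .
$$
Proposition 2.3 gives (2.7). Together with (L3) and dominated convergence, it also gives the first assertion of (ii).

Let $f$ be admissible in (2.6), and solve $\mathcal Lh=f$. Then $\|\nabla h\|_2^2\le\gamma^{-1}$, and $\|D^2h\|_2\le1$ by (L2). Also
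$$
1=\Big(\int\nabla f\cdot\nabla h\,d\mu\Big)^2\le\int\omega^\varepsilon|\nabla f|^2d\mu\int\omega^{-\varepsilon}|\nabla h|^2d\mu .
$$
Applying the estimates just proved to the components of $\nabla h$ yields (2.8) and (2.9). ∎

## 3. Symmetrization and the Gap near $p=2$

We now use symmetry to bound $\gamma$ from below. The argument in the first lemma is due to Klartag [K1] and to Barthe and Cordero-Erausquin [BC].

**Lemma 3.1.** *For a symmetric pair, some eigenfunction of $\mathcal L$ with eigenvalue $\gamma$ is odd with respect to a mirror.*

*Proof.* Let $g$ be an eigenfunction with $\|g\|_2=1$. If $g$ is not even with respect to some mirror, take its odd part.

Otherwise $\partial_eg$ is odd for each mirror normal $e$, and hence $\int\nabla g\,d\mu=0$. The Poincaré inequality and (L2) give
$$
\gamma^2=\gamma\|\nabla g\|_2^2\le\|D^2g\|_2^2\le\gamma^2 .
$$
So every nonzero $\partial_eg$ is again an eigenfunction for $\gamma$. It is nonzero for at least one mirror normal. ∎

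We choose coordinates $x=(x_1,x')$ in which this mirror is $\{x_1=0\}$. The chords of $\Omega$ parallel to $e_1$ are the intervals $|x_1|<\ell(x')/2$, and $V$ is nondecreasing in $|x_1|$ on each of them.

**Lemma 3.2.** *If $0\le w\in W_0^{1,p}(\Omega)$ vanishes on $\{x_1\le0\}$, then*
$$
\mathcal D(w)\ge\frac{3p}8\int\Big(\frac14(\partial_1w)^2+|\nabla'w|^2\Big)^{\varepsilon/2}(\partial_1w)^2\,dx .
$$

*Proof.* Let $W$ be the Steiner symmetrization in $x_1$ of $w(x_1/2,x')$. On each half-line $x_1>0$, it is the decreasing rearrangement of $w$. Hence $W\in W_0^{1,p}(\Omega)$, $\int W^p=2\int w^p$ and $\int VW^p\le2\int Vw^p$.

Since $\mathcal D(W)\ge0$, the Pólya–Szegő inequality [BS] gives
$$
\mathcal D(w)\ge\int\Big[|\nabla w|^p-\Big(\frac14(\partial_1w)^2+|\nabla'w|^2\Big)^{p/2}\Big]dx .
$$
The claim follows from the convexity of $t\mapsto t^{p/2}$. ∎

**Proposition 3.3.** *If $2\le p\le9/4$, $N\ge2$ and the pair is symmetric, then*
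$$
\Gamma_p\ge3\pi^2e^{-C\varepsilon}\,b^\varepsilon\Big(1+c\,\frac{N^2}{b^2}\Big). \tag{3.1}
$$

*Proof.* By (2.3), we may take $c$ so small that $cN^2/b^2\le1/3$. By (2.8), it then suffices to prove
$$
\gamma\ge3\pi^2e^{-C\varepsilon}(1+cN^2/b^2), \tag{3.2}
$$
and we may assume $\gamma\le4\pi^2$.

Let $g$ be the odd eigenfunction from Lemma 3.1. Let $z$ be the multiple of $|g|\mathbf 1_{\{x_1>0\}}$ with $\int z^pd\mu=1$. By (L4), $z+|\nabla z|\le C$. Also $\int|\nabla z|^2d\mu=\gamma\int z^2d\mu\le\gamma$. Set
$$
w=uz,\qquad d\nu=w^p\,dx,\qquad \eta=-\nabla\log w=\xi-\nabla z/z .
$$

**Step 1: an upper bound for $\eta_1$.** By (2.4), (2.5) and the inequality $t^\varepsilon\le1+\varepsilon t$,
$$
\mathcal D(w)\le\frac{p(p-1)}2\,b^\varepsilon\int\big(C(1+\omega)\big)^\varepsilon|\nabla z|^2d\mu\le e^{C\varepsilon}b^\varepsilon\gamma .
$$
Lemma 3.2 gives $\mathcal D(w)\ge\frac34\,2^{-\varepsilon}\int|\eta|^\varepsilon\eta_1^2\,d\nu$. Put $m=\max\{|\eta|,1\}/b$. Since $(1-t^\varepsilon)t^2\le\varepsilon$ on $(0,1]$, we obtain
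$$
\int m^\varepsilon\eta_1^2\,d\nu\le\tfrac43e^{C\varepsilon}\gamma .
$$
Next, $z|\xi|\le z|\eta|+|\nabla z|$ gives $m\ge cz\omega$. So $\int m^{-1/2}d\nu\le C$ by (2.7). With $1/q=1/2+\varepsilon$, Hölder's inequality yields
$$
\|\eta_1\|_{L^q(\nu)}^2\le\int m^\varepsilon\eta_1^2\,d\nu\ \Big(\int m^{-1/2}d\nu\Big)^{2\varepsilon}\le\tfrac43e^{C\varepsilon}\gamma. \tag{3.3}
$$

**Step 2: a lower bound for $\eta_1$.** The function $w^{p/q}$ vanishes at both ends of almost every half-chord. The first Dirichlet $q$-eigenvalue of such a half-chord is $(q-1)(2\pi_q/\ell)^q$. By Jensen's inequality,
$$
\|\eta_1\|_{L^q(\nu)}\ge\frac qp(q-1)^{1/q}\frac{2\pi_q}{\int\ell\,d\nu}\ge\frac{2\pi e^{-C\varepsilon}}{\int\ell\,d\nu}. \tag{3.4}
$$

**Step 3: the mean chord length.** Comparing opposite ends of two chords gives
$$
\tfrac14\big(\ell(x')+\ell(y')\big)^2+|x'-y'|^2\le1 .
$$
Integrate against $\nu\otimes\nu$. With $\bar x'=\int x'\,d\nu$, we get
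$$
\Big(\int\ell\,d\nu\Big)^2+2\int|x'-\bar x'|^2d\nu\le1 .
$$
Integration by parts gives $N-1=p\int\eta'\cdot(x'-\bar x')\,d\nu$. Also $\|\eta\|_{L^2(\nu)}\le\|\nabla w\|_p\le Cb$. Hence $(\int\ell\,d\nu)^2\le1-cN^2/b^2$. Together with (3.3) and (3.4), this proves (3.2). ∎

For $\varepsilon>0$ we have $1+t\ge(2t/\varepsilon)^{\varepsilon/2}$. Thus (3.1) implies
$$
\mathcal G^{\rm sym}_{p,N}\ge3\pi^2\big(cN/\sqrt\varepsilon\big)^\varepsilon\qquad(0<\varepsilon\le\tfrac14,\ N\ge2). \tag{3.5}
$$

**Proof of Theorem 1.1.** The case $N=1$ is [CH, Theorem 1.1]. Let $N\ge2$ and $D=1$. For $p=2$, (3.1) gives $\Gamma_2>3\pi^2$. For $0<\varepsilon\le1/4$ we have $G_p\le3\pi^2e^{C\varepsilon}$. This is strictly less than the right side of (3.5) once $2c/\sqrt\varepsilon>e^C$, a condition that does not involve $N$. ∎

**Proof of Corollary 1.4.** For $p\le P$, (2.3), (2.8) and (L1) give $\mathcal G^{\rm all}_{p,N}\ge\pi^2(cN)^\varepsilon$, while $G_p\le3\pi^2C^\varepsilon$. This proves the first assertion. For large $N$ it covers $p_*\le p\le P$, and Theorem 1.1 covers the remaining exponents. ∎

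## 4. Cylinders

This section supplies the upper bounds. Let $V=0$ and
$$
Q=(-L/2,L/2)\times B_R^{N-1},\qquad L^2+4R^2=1,\qquad k=\pi^2/L^2 .
$$
We take either $L^2=1-\varepsilon$ with $0<\varepsilon\le1/4$, or $L^2=2/p$. In this section $u,\mu,b,\omega,\mathcal L$ refer to the ball $B_R^{N-1}$, whose first eigenvalue is $b^p$.

Test this eigenvalue with $r^{-(N-2)/p}\zeta(r/R)$, where $\zeta$ is a bump supported in $(1-\kappa,1)$. Together with (2.2), this gives
$$
\frac{N-1}{pR}\le\int|\xi|\,d\mu\le b\le\frac1R\Big(\frac{N}{p(1-\kappa)}+\frac C\kappa\Big)\qquad(0<\kappa<1). \tag{4.1}
$$
For fixed $p$ and $N\to\infty$, it follows that $b\sim N/(pR)$ and $\int\omega\,d\mu\to1$. Since $\int\omega^2d\mu\le1$, we get $\omega\to1$ in measure. By Corollary 2.4, the quantity
$$
\delta=\sup_{\|g\|_{H^1(\mu)}\le1}\int(\omega^{-\varepsilon}-1)_+\,g^2\,d\mu
$$
satisfies $\delta\le C\varepsilon$, and $\delta\to0$ as $N\to\infty$.

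**Lemma 4.1.** *We have $\lambda_{1,p}(Q)\ge b^p+\frac2pb^\varepsilon(k-C\delta)$. For every nonzero Lipschitz $z\ge0$ on $[0,L/2]$ vanishing at the endpoints,*
$$
\lambda_{2,p}(Q)\le b^p+\frac p2\,b^\varepsilon\,\frac{\int(z^2+b^{-2}z'^2)^{\varepsilon/2}z'^2}{\int z^p}. \tag{4.2}
$$

*Proof.* For $w\in C_c^\infty(Q)$, set $f=|w/u(x')|^{p/2}$. Picone's identity, (2.4) and the Dirichlet inequality in $x_1$ give
$$
\int_Q\big(|\nabla w|^p-b^p|w|^p\big)\,dx\ge\frac2p\,b^\varepsilon\iint\omega^\varepsilon\big(|\nabla'f|^2+kf^2\big)\,d\mu\,dx_1 .
$$
For fixed $x_1$, let $h=(\mathcal L+k)^{-1}f$. By (L2),
$$
\int\omega^{-\varepsilon}\big(|\nabla'h|^2+kh^2\big)\,d\mu\le(k^{-1}+C\delta)\int f^2d\mu .
$$
Apply the weighted Cauchy–Schwarz inequality to $\int f^2d\mu=\int(\nabla'f\cdot\nabla'h+kfh)\,d\mu$. This proves the first assertion.

The function $z(x_1)u(x')$ and its mirror image have disjoint supports. By Minkowski's inequality in $L^{p/2}(dx')$, their Rayleigh quotient is at most $\int(b^2z^2+z'^2)^{p/2}/\int z^p$. Convexity of $t^{p/2}$ then gives (4.2). ∎

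**Proof of Theorem 1.2.** The lower bound is (3.5). For the upper bound, take $L^2=1-\varepsilon$, $R=\sqrt\varepsilon/2$ and $z=\sin(2\pi x_1/L)$. Lemma 4.1 gives $\Gamma_p(Q,0)\le b^\varepsilon(3\pi^2+C\varepsilon)$, and $b\le CN/\sqrt\varepsilon$ by (4.1). ∎

Now fix $p>2$ and take $L^2=2/p$, so that $pR=\frac12\sqrt{p\varepsilon}$. As $N\to\infty$, the quotient in (4.2) tends to
$$
\frac4{p^2}\,\frac{\int|(z^{p/2})'|^2}{\int z^p},
$$
whose infimum over $z$ is $16k/p^2$. Therefore
$$
\limsup_{N\to\infty}N^{-\varepsilon}\,\Gamma_p(Q,0)\le\frac2p\,(pR)^{-\varepsilon}\cdot3k=3\pi^2K_p. \tag{4.3}
$$

## 5. The High-dimensional Limit

It remains to prove the lower bounds in Theorem 1.3. Fix $p>2$, and consider a sequence of convex pairs with
$$
D=1,\qquad N\to\infty,\qquad \Gamma_p=O(N^\varepsilon).
$$
By (2.3) and (2.8), $b\asymp N$. We pass to subsequences freely, and constants may now depend on the sequence but not on $N$.

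Place the barycenter of $\mu$ at the origin, so that $V(0)<\lambda$. Let $\Sigma$ be the covariance matrix of $\mu$; then $\operatorname{tr}\Sigma\le1$. We use two further results.

- **The KLS theorem** [BKL, Theorem 1.1], also proved by Song and Zhang: for log-concave $\mu$, $\operatorname{Var}_\mu F\le C\int|\Sigma^{1/2}\nabla F|^2d\mu$ with $C$ absolute.
- **A central limit estimate** [CFP]: if an isotropic law on $\mathbb R^N$ has Poincaré constant $C_0$, then the normalized sum of $m$ independent copies is within $W_2$-distance $\sqrt{C_0N/m}$ of the standard Gaussian.

### 5.1. Concentration of the gradient

Call an eigenvector of $\Sigma$ *thin* if its eigenvalue is less than $N^{-4/3}$. In an eigenbasis we have $p\int x_i\xi_i\,d\mu=1$ and $\sum_i\int\xi_i^2\,d\mu\le b^2$. So the basis contains only $O(N^{2/3})$ thin vectors.

**Lemma 5.1.** *Let $\Pi$ be the orthogonal projection onto a span of eigenvectors that are not thin. There are numbers $m_N$ with $\int\big||\Pi\xi|-m_N\big|\,d\mu=o(N)$.*

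*Proof.* Let $X\sim\mu$, and let $Z$ be an independent centered Gaussian vector with covariance $\Sigma$.

**Step 1: Gaussian noise is small relative to the domain.** Let $\|\cdot\|$ be the gauge of the convex set $\{x\in\overline\Omega:V(x)\le2\lambda\}$. Convexity gives $\|x\|\le1+V(x)/\lambda$ on $\Omega$, so $\mathbb E\|X\|\le2$.

Every linear form $l\le\|\cdot\|$ therefore has $\mathbb E\,l(X)_+\le2$. By log-concavity, $l(X)$ has bounded variance. Thus $\|\Sigma^{1/2}y\|\le C|y|$. Comparing $Z$ with a normalized sum of $m\asymp\sqrt N$ copies of $X$, we obtain
$$
\mathbb E\|Z\|\le2\sqrt m+C\sqrt{N/m}\le CN^{1/4}.
$$
(A much stronger comparison is proved in [BK].) Set $t=N^{-7/24}$ and $\kappa=N^{-1/48}$. The event $\mathcal A=\{\|tZ\|\le\kappa\}$ has probability $1-o(1)$.

**Step 2: the noise hardly changes $\xi$.** Let $Y=X+tZ$, and write $\mathbb E_{\mathcal A}$ for expectation conditioned on $\mathcal A$. On $\mathcal A$, the point $Y/(1+\kappa)$ lies in $\Omega$, and its potential is at most $V(X)+2\kappa\lambda$.

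Write the conditional density of $Y$ as $w^p$. Then $w\in W^{1,p}(\mathbb R^N)$ and
$$
-\nabla\log w(Y)=\hat\xi:=\mathbb E_{\mathcal A}[\xi(X)\mid Y].
$$
Using $w((1+\kappa)\,\cdot)$ as a test function gives
$$
\lambda\le(1+\kappa)^p\,\mathbb E_{\mathcal A}|\hat\xi|^p+\int V\,d\mu+2\kappa\lambda .
$$
By (2.4),
$$
c\,\mathbb E_{\mathcal A}|\xi(X)-\hat\xi|^p\le\mathbb E_{\mathcal A}\mathcal R(\xi(X),\hat\xi)=b^p-\mathbb E_{\mathcal A}|\hat\xi|^p=o(b^p).
$$
So $\xi(X)/b$ is within $o(1)$ in probability of a function of $Y$. It is bounded in $L^p$, so after truncating that function the same holds in $L^1$. Hence
$$
\mathbb E\,\big|\xi(X)-\mathbb E[\xi(X)\mid Y]\big|=o(N). \tag{5.1}
$$

**Step 3: concentration after smoothing.** The unconditioned vector $Y$ has a smooth density $e^{-\phi}$ with
$$
\nabla\phi(Y)=p\,\mathbb E[\xi(X)\mid Y],\qquad 0\le D^2\phi\le t^{-2}\Sigma^{-1}.
$$
The Brascamp–Lieb variance inequality [BL] gives
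$$
\operatorname{Var}|\Pi\nabla\phi(Y)|\le\mathbb E\,\|\Pi D^2\phi(Y)\Pi\|_{\rm op}\le t^{-2}N^{4/3}=o(N^2).
$$
Combine this with (5.1). ∎

### 5.2. Length and cross-section

We use a version of Gromov's observable diameter. Along a subsequence on which the inner limits exist, define
$$
L=\sup_{\delta\in\mathbb Q\cap(0,1)}\ \lim_{N\to\infty}\ \sup\big\{\operatorname{dist}(A_+,A_-):\mu(A_\pm)\ge\delta\big\}.
$$
Considering quantiles gives the following property:

**(O)** *If $L'>L$ and the functions $d=d_N$ are $1$-Lipschitz, there are intervals $J=J_N$ of length $L'$ with $\mu(d\notin J)\to0$.*

**Proposition 5.2.** *We have $L<1$, the gaps $\gamma$ are bounded, and*
$$
N^{-\varepsilon}\,\Gamma_p\ge\frac2p\Big(\frac2{p\sqrt{1-L^2}}\Big)^\varepsilon\gamma-o(1). \tag{5.2}
$$

*Proof.* Fix $\kappa>0$. For some fixed $\delta>0$ and all large $N$, there are sets $A_\pm$ of measure at least $\delta$ at distance at least $L-\kappa$. By the KLS theorem and Kantorovich duality, the normalized restrictions of $\mu$ to $A_\pm$ have a coupling $(X_+,X_-)$ with
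$$
\mathbb E\,|\Sigma^{-1/2}(X_+-X_-)|\le C\delta^{-1/2}.
$$
Let $P$ project onto the top $k$ eigenvectors of $\Sigma$. The remaining eigenvalues are at most $1/k$. So for a large fixed $k$, we have $|P(X_+-X_-)|\ge L-2\kappa$ with probability at least $1/2$.

Cover $P\Omega$ by a bounded number of balls of diameter $\kappa$. Two of them, $B_\pm$, are at distance at least $L_\kappa=(L-4\kappa)_+$ and are such that the sets $U_\pm=\Omega\cap P^{-1}B_\pm$ have $\mu$-measure bounded below.

Let $\Pi$ project onto the eigenvectors that are neither thin nor among the top $k$. Its rank is $n=N-o(N)$. Since $D=1$, the set $\Pi U_+-\Pi U_-$ lies in the ball of radius $2R$, where $R=\frac12\sqrt{1-L_\kappa^2}$. By the Brunn–Minkowski inequality, one of the two projections, say $\Pi U_+$, has volume at most $|B_R^n|$.

Apply (2.2) to $u^p$ on the sections of $U_+$ parallel to the range of $\Pi$. These are full sections of $\Omega$, so
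$$
\int_{U_+}|\Pi\xi|\,d\mu\ge\frac n{pR}\,\mu(U_+).
$$
By Lemma 5.1, $|\xi|\ge N/(pR)-o(N)$ outside a set of measure $o(1)$.

Let $\kappa\to0$. Since $b=O(N)$, we must have $L<1$. Moreover, Corollary 2.4(ii) applies with
$$
\omega_0=\lim_{N\to\infty}\frac{2N}{pb\sqrt{1-L^2}} .
$$
Since $\Gamma_p=O(N^\varepsilon)$, inequality (2.9) shows that $\gamma$ is bounded, and then gives (5.2). ∎

By (L4), normalized eigenfunctions for $\gamma$ are now uniformly bounded and uniformly Lipschitz.

**Proposition 5.3.** *We have $L>0$ and $\liminf\gamma\ge\pi^2/L^2$.*

*Proof.* Let $g$ be a normalized eigenfunction. Klartag's needle decomposition [K2, Theorem 1.5] provides a $1$-Lipschitz function $d$ and a disintegration of $\mu$, outside a set where $g=0$, into log-concave probability measures $\mu_\alpha$ on segments. On each segment, $d$ has unit slope and $\int g\,d\mu_\alpha=0$.

Take $L'>L$ and $J$ as in (O). The part of each segment where $d\in J$ has length at most $L'$. Applying (L1) there gives
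$$
\int g^2d\mu_\alpha\le\frac{L'^2}{\pi^2}\int|\nabla g|^2d\mu_\alpha+4\|g\|_\infty^2\,\mu_\alpha(d\notin J).
$$
Integrating over $\alpha$ yields $1\le L'^2\gamma/\pi^2+o(1)$. Let $L'\downarrow L$. ∎

### 5.3. Decorrelation of the weight

To gain the factor $3$, we need the weight $\omega^\varepsilon$ to have the same average in different parts of the domain. This follows from a semiconvexity property of the first eigenvalue. Its proof adapts the concavity maximum principle of Korevaar [Ko]; allowing different diffusion coefficients at the three points is in the spirit of Borell [Bo].

Fix $\theta\in C_c^\infty(0,\infty)$, and define
$$
\lambda(\tau)=\inf_{\|w\|_p=1}\Big\{\mathcal E(w)+\tau b^p\int|w|^p\,\theta\Big(\frac{|\nabla w|}{b|w|}\Big)dx\Big\}.
$$

**Lemma 5.4.** *There are $c,C>0$, depending only on $p$ and $\theta$, such that*
$$
\tfrac12\big(\lambda(\tau)+\lambda(-\tau)\big)\ge(1-C\tau^2)\lambda\qquad\text{for }0<|\tau|\le c .
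$$

*Proof.* Let $H_1(\eta)=b^p\theta(|\eta|/b)$. As quadratic forms, $\pm D^2H_1\le C_1D^2|\eta|^p$. Put $\delta=C_1^2\tau^2$ and assume $\delta\le1/4$. For $0<\kappa\le\delta$, set
$$
H_\pm(\eta)=|\eta|^p+\kappa|\eta|^2\pm\tau H_1(\eta).
$$
These functions are uniformly convex and locally of class $C^{2,\alpha}$.

The functionals $\int|w|^p\big(H_\pm(\nabla w/w)+V\big)\,dx$ have nonnegative normalized minimizers $u_\pm$. Their minimum values $\lambda_\pm$ tend to $\lambda(\pm\tau)$ as $\kappa\to0$. By the regularity theory and Harnack inequality for functionals of $p$-growth [Gi], together with Schauder estimates, $u_\pm$ are continuous on $\overline\Omega$, and positive and $C^2$ in $\Omega$. The functions $v_\pm=-\log u_\pm$ solve
$$
\frac1p\operatorname{tr}\big(D^2H_\pm(\eta)D^2v_\pm\big)-\big(\eta\cdot\nabla H_\pm(\eta)-H_\pm(\eta)\big)=\lambda_\pm-V,\qquad\eta=\nabla v_\pm .
$$

Let $m=(1-\delta)/(1+\delta)$, fix $t\in(0,1)$, and put $\tilde v(x)=m\,v(tx)$. This function is bounded on $\Omega$. Hence
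$$
\tfrac12v_+(x)+\tfrac12v_-(y)-\tilde v\big(\tfrac{x+y}2\big)
$$
attains its minimum at some $(x,y)\in\Omega\times\Omega$. Write $z=(x+y)/2$. The three gradients have a common value $\eta$. The Hessians $P_+=D^2v_+(x)$ and $P_-=D^2v_-(y)$ satisfy $P_++P_-\ge0$, because $\tilde v$ is convex.

Let $A=D^2|\eta|^p$ and $A_1=D^2H_1(\eta)$. Average the two equations and use the convexity of $V$. Since $\kappa|\eta|^2\le\kappa+\delta|\eta|^p$, we get
$$
\frac{\lambda_++\lambda_-}2-V(z)+\kappa\ \ge\ \frac1{2p}\sum_\pm\operatorname{tr}\big((A\pm\tau A_1)P_\pm\big)-(p-1)(1+\delta)|\eta|^p. \tag{5.3}
$$
We claim that the right side is at least $\rho\,(\lambda-V(tz))$, where $\rho=(1-\delta)m^{p-1}t^p$.

Suppose first that $\eta\ne0$. Choose a basis with $A=\sum e_i\otimes e_i$ and $A_1=\sum\beta_ie_i\otimes e_i$, where $|\beta_i|\le C_1$. Vary $x$ and $y$ in the directions $\sqrt{1+\tau\beta_i}\,e_i$ and $\sqrt{1-\tau\beta_i}\,e_i$. The second-order condition gives
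$$
\frac12\sum_\pm(1\pm\tau\beta_i)P_\pm[e_i,e_i]\ge\frac{1+\sqrt{1-\tau^2\beta_i^2}}2\,D^2\tilde v[e_i,e_i]\ge(1-\delta)\,D^2\tilde v[e_i,e_i].
$$
So the right side of (5.3) is at least $(1-\delta)\Delta_p\tilde v-(p-1)(1+\delta)|\nabla\tilde v|^p$ at $z$. By (2.1) and the choice of $m$, this equals $\rho\,(\lambda-V(tz))$.

Suppose next that $\eta=0$. Then the convex function $v$ is touched from above by a paraboloid at its minimum point $tz$, so $|\xi|=O(|\cdot-tz|)$. Integrate $\Delta_pv=T$ over small balls centered at $tz$. Since $p>2$, we get $V(tz)=\lambda$. Both sides of the claim then vanish.

Finally, $V(tz)\le V(z)+(1-t)\lambda$, $V\ge0$ and $\rho\le1$. Hence $\frac12(\lambda_++\lambda_-)\ge\rho t\lambda-\kappa$. Let $t\to1$ and $\kappa\to0$. ∎

Set $a=\omega^\varepsilon$ and $\bar a=\int a\,d\mu$. By (2.7) and $\int\omega^pd\mu=1$, both $a$ and $a^{-1}$ are bounded in $L^s(\mu)$ for some $s>1$. In particular $\bar a\asymp1$.

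**Corollary 5.5.** *If $F=F_N$ is bounded in $L^\infty\cap H^1(\mu)$, then $\int(a-\bar a)F\,d\mu\to0$.*

*Proof.* Let $z$ be uniformly Lipschitz, with $c\le z\le C$ and $\int z^pd\mu=1$. By (2.4) and (2.5), $\mathcal D(uz)=O(b^\varepsilon)$. Test $\lambda(\tau)$ with $uz$ and $\lambda(-\tau)$ with $u$. Lemma 5.4 gives
$$
\tau\int\theta(\omega)(z^p-1)\,d\mu\ge-C\tau^2-o(1).
$$
As $\tau$ is arbitrarily small and of either sign, the integral tends to $0$. By uniform integrability, we may replace $\theta(\omega)$ by $a$.

Choosing $z^p=1+c\,(F-\int F\,d\mu)$ proves the claim for uniformly Lipschitz $F$. In general, use (L4), the bound $\|F-e^{-t\mathcal L}F\|_2\le\sqrt t\,\|\nabla F\|_2$, and the uniform integrability of $a$. ∎

### 5.4. The sharp constant

**Proposition 5.6.** *If the pairs are symmetric, then $\liminf\gamma\ge3\pi^2/L^2$.*

*Proof.* Let $g$ be a normalized eigenfunction that is odd in $x_1$, and let $f=\sqrt2\,|g|\mathbf 1_{\{x_1>0\}}$. Fix a small $\kappa>0$ and set
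$$
z=(f^{2/p}-\kappa)_+,\qquad w=uz,\qquad d\nu=w^p\,dx,\qquad\eta=\xi-\nabla z/z .
$$
The functions $z$ are uniformly bounded and uniformly Lipschitz. They vanish on $\{x_1\le3h\}$ for some $h>0$ independent of $N$. Moreover,
$$
z^\varepsilon|\nabla z|^2\le\frac4{p^2}|\nabla f|^2,\qquad\int z^pd\mu\ge1-C\kappa,
$$
with $C$ independent of $\kappa$.

**Step 1: the energy of $w$.** Put $Y_t=z\xi-t\nabla z$. By (2.5) and Taylor's formula,
$$
\mathcal D(w)=p\int_0^1(1-t)\int|Y_t|^\varepsilon\Big(|\nabla z|^2+\varepsilon\frac{(Y_t\cdot\nabla z)^2}{|Y_t|^2}\Big)d\mu\,dt .
$$
We have $p\,\xi\cdot\nabla g=\gamma g+\Delta g$. By (L2), this has $L^2(\mu)$-norm $O(\sqrt N)=o(b)$. Hence $Y_t\cdot\nabla z/b\to0$ in measure.

After division by $b^\varepsilon$, the second term is also bounded by $C|Y_t/b|^\varepsilon$, which is uniformly integrable and small where $Y_t/b$ is small. Its integral therefore tends to $0$. Using symmetry, and then Corollary 5.5 with $F=|\nabla g|^2$, we obtain
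$$
b^{-\varepsilon}\mathcal D(w)\le\frac2p\int a|\nabla g|^2d\mu+o(1)=\frac2p\,\bar a\gamma+o(1).
$$
Set $\hat a=b^{-\varepsilon}(\frac14\eta_1^2+|\eta'|^2)^{\varepsilon/2}$. Lemma 3.2 now gives
$$
\frac{3p}8\int\hat a\,\eta_1^2\,d\nu\le\frac2p\,\bar a\gamma+o(1). \tag{5.4}
$$

**Step 2: the weight is nearly independent of $x_1$.** By (5.4), $\int|\eta_1|^pd\nu=O(b^\varepsilon)$. Also $\int|\eta-\xi|^pd\nu=O(1)$. Hence $\hat a-a\to0$ in $\nu$-measure.

For $0<t<1$, consider $w_t=u\min\{1,(x_1-t)_+/h\}$. It satisfies $\mathcal D(w_t)=O(b^\varepsilon)$ uniformly in $t$. Translating it by $-te_1$ keeps it in $W_0^{1,p}(\Omega)$ and does not increase its potential energy. Applying (2.5) to the translate gives
$$
\int_{\{x_1>t+h\}}|\xi(x)-\xi(x-te_1)|^p\,d\mu=O(b^\varepsilon).
$$
Integrate in $t$ and substitute $y=x_1-t$. We find $y\in(h,2h)$ with
$$
\int_{\{x_1>3h\}}|\xi(x)-\xi(y,x')|^p\,d\mu=O(b^\varepsilon)=o(b^p).
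$$
Fix $M>1$ and let $\alpha(x')=\min\{a(y,x'),M\}$. Then $\alpha-\min\{a,M\}\to0$ in $\nu$-measure. Since $a^{-1}$ is bounded in $L^1(\nu)$, the set $S=\{\hat a<(1-\kappa)\alpha\}$ has $\nu(S)\to0$.

**Step 3: the set $S$ is negligible.** Where $|\eta|\ge|\xi|/2$, we have $a\le C\hat a$. Elsewhere $|\eta_1|\le|\eta-\xi|=|\nabla z|/z$. So $\int a\,\eta_1^2\,d\nu=O(1)$. By the uniform integrability of $a^{-1}$,
$$
\Big(\int_S|\eta_1|\,d\nu\Big)^2\le\int a\,\eta_1^2\,d\nu\int_Sa^{-1}d\nu\longrightarrow0 .
$$

**Step 4: a one-dimensional inequality.** Let $\psi(x_1)$ be a fixed bounded Lipschitz function. Use $\eta_1^2\ge2\psi\eta_1-\psi^2$ outside $S$, then Step 3, and then integrate by parts in $x_1$. This gives
$$
\int\hat a\,\eta_1^2\,d\nu\ge(1-\kappa)\int\alpha\Big(\frac2p\psi'-\psi^2\Big)d\nu-o(1). \tag{5.5}
$$
Let $0<k<2\pi/L$, and choose $L'>L$ with $k(L'/2-L/4)<\pi/2$. Set
$$
\psi(x_1)=\frac{2k}p\tan\big(k(x_1-L/4)\big)\qquad\text{on }[0,L'/2],
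$$
and extend $\psi$ by constants. On this interval, $\frac2p\psi'-\psi^2=4k^2/p^2$. By symmetry and the definition of $L$, we have $\mu(x_1>L'/2)\to0$.

Insert this $\psi$ in (5.5) and take $M$ large. By Corollary 5.5, $\int az^pd\mu=\bar a\int z^pd\mu+o(1)$. Therefore
$$
\int\hat a\,\eta_1^2\,d\nu\ge(1-C\kappa)\frac{4k^2}{p^2}\,\bar a-o(1).
$$
Comparison with (5.4) gives $\liminf\gamma\ge\frac34k^2(1-C\kappa)$. Let $\kappa\to0$ and $k\uparrow2\pi/L$. ∎

**Proof of Theorem 1.3.** The upper bounds follow from (4.3), since cylinders are symmetric. In particular, asymptotically minimizing sequences satisfy $\Gamma_p=O(N^\varepsilon)$, so this section applies to them.

Combine (5.2) with Proposition 5.3 in general, and with Proposition 5.6 for symmetric pairs. We obtain
$$
\liminf N^{-\varepsilon}\,\Gamma_p\ge j\pi^2\,\frac{(2/p)^{1+\varepsilon}}{L^2(1-L^2)^{\varepsilon/2}},
$$
with $j=1$ and $j=3$, respectively. The denominator is largest exactly when $L^2=2/p$. For that value, the right side equals $j\pi^2K_p$. ∎
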